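\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\newcommand\eps{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\hopf}{\mathrm{Hopf}^*}

\begin{document}

\title{When is a bosonization a cocycle twist of a semidirect product?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
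Habbestad and Neshveyev proved that the bosonization of a transmutation over a compact abelian group $T$ is a cocycle twist of a semidirect product. We give a necessary and sufficient condition for this to hold for an arbitrary braided Hopf $*$-algebra over $T$. When $T$ is connected, the condition is satisfied by every braided compact quantum group of Kac type, and all of these turn out to be transmutations. This fails without the Kac assumption, already over the circle. We determine all $T$ and all braidings for which the conclusion always holds, both in the Kac case and in general.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a compact abelian group and let $\beta$ be a bicharacter on its dual. By the work of Radford~\cite{Rad} and Majid~\cite{Maj95}, a Hopf $*$-algebra $A$ in the braided category defined by $(T,\beta)$ is encoded by an ordinary Hopf $*$-algebra with projection, its \emph{bosonization} $\C[T]\#A$. For trivial $\beta$ this is just a semidirect product. One can ask how much more is obtained by allowing a braiding.

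Habbestad and Neshveyev~\cite{HN} showed that many braided compact quantum groups, including those of~\cite{KMRW} and~\cite{MR}, come from ordinary ones by Majid's \emph{transmutation}~\cite{Maj93}. Their main result, \cite[Theorem~2.5]{HN}, identifies the bosonization of a transmutation with a $2$-cocycle twist of a semidirect product $\C[T]\ltimes H$. Since then transmutation has been extended to cogroupoids by Nguyen~\cite{Ng}, and the braided $SU_q(2)$ group has been studied in detail by Krajczok and So{\l}tan~\cite{KS}. To our knowledge it has not been determined how far the theorem extends beyond transmutations, or whether every braided compact quantum group over the circle is a transmutation.

In this paper we settle both questions. Call $A$ \emph{untwistable} if its bosonization is a cocycle twist of a semidirect product, compatibly with the characters of $T$, and put $q(a)=\beta(a,a)$ for $a\in\hat T$. We prove the following.
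\begin{itemize}
\item[--] An arbitrary $A$ is untwistable if and only if there is a homomorphism $a\mapsto\kappa_a$ from $\hat T$ to the center of the bosonization with $\kappa_a(a)=q(a)$ (Theorem~\ref{thm:criterion}).
\item[--] If $T$ is connected, then every braided compact quantum group of Kac type is a transmutation, and in particular is untwistable (Theorem~\ref{thm:transmutation}).
\item[--] For general $T$, all braided compact quantum groups of Kac type are untwistable if and only if $q(at)=q(a)$ for all $a$ and all torsion elements $t$. All braided compact quantum groups are untwistable if and only if $q=1$ (Theorem~\ref{thm:range}).
\end{itemize}
In particular, for every nontrivial braiding over the circle there is a braided compact matrix quantum group whose bosonization is not even monoidally equivalent to a semidirect product by the circle.

The cocycles in the first result are of known types: one comes from a skew pairing, as in Doi--Takeuchi~\cite{DT} and~\cite{HN}, and the other is Scheunert's device~\cite{Sch} for removing an alternating bicharacter. The second result rests on the fact that in the Kac case the mean weight of an irreducible representation respects the fusion rules. The main work for the third is the construction of a quantum group where no assignment of weights can do so.

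The paper has three sections. Section~\ref{s1} fixes conventions. Section~\ref{s2} contains the criterion and the positive results. In Section~\ref{s3} we build the examples showing that these results are sharp.

\bigskip

\section{Generalities}\label{s1}

Our conventions are those of~\cite{HN}, and for compact quantum groups we refer to~\cite{NT}. Throughout, $T$ is a compact abelian group, $\Gamma=\hat T$, $\C[T]=\C\Gamma$, $\beta\colon\Gamma\times\Gamma\to\T$ is a bicharacter and $q(a)=\beta(a,a)$.

\subsection{Bosonization}\label{ss:bos}
A Hopf $*$-algebra $B$ with a Hopf $*$-algebra map $\pi\colon B\to\C[T]$ is bi-graded by the spaces
\[
B_{b,c}=\{x:\ (\pi\otimes\iota)\Delta(x)=b\otimes x,\ (\iota\otimes\pi)\Delta(x)=x\otimes c\},\qquad b,c\in\Gamma.
\]
Every $B$-comodule is graded by $\Gamma$ via $\pi$, and we call the degrees \emph{weights}.

Let $\hopf(\C[T],\beta)$ be the category of braided Hopf $*$-algebras $A=\bigoplus_{g\in\Gamma}A_g$ over $(T,\beta)$. We write $|x|=g$ for $x\in A_g$. The bosonization $B=\C[T]\#A=\bigoplus_{a\in\Gamma}aA$ has the commutation rule and coproduct
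\[
xa=\beta(|x|,a)\,ax,\qquad \Delta_B(x)=x_{(1)}\otimes|x_{(1)}|\,x_{(2)}\qquad(x\in A,\ a\in\Gamma),
\]
where $\Delta_A(x)=x_{(1)}\otimes x_{(2)}$. For $\pi=\iota\#\eps$ we have $B_{b,c}=bA_{b^{-1}c}$, so
\begin{equation}\label{eq:pair}
xa=\beta(b^{-1}c,a)\,ax\qquad(x\in B_{b,c},\ a\in\Gamma).
\end{equation}

By a \emph{$\beta$-pair} we mean a Hopf $*$-algebra $B\supset\C[T]$ with a Hopf $*$-algebra retraction $\pi\colon B\to\C[T]$ satisfying~\eqref{eq:pair}. It suffices to check~\eqref{eq:pair} on bi-homogeneous generators. By Radford's theorem~\cite{Rad}, every $\beta$-pair is the bosonization of $A=\bigoplus_gB_{1,g}$. The map $\Delta_A$ preserves the involution because $x\otimes y\mapsto x\otimes|x|y$ is a $*$-embedding of the braided tensor square of $A$ into $B\otimes B$. If $\beta=1$, then $A=H$ is an ordinary Hopf $*$-algebra with an action of $T$, and $B$ is the \emph{semidirect product} $\C[T]\ltimes H$. Thus a pair is a semidirect product exactly when $\Gamma$ is central in $B$.

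We say that $A$ is a \emph{braided compact quantum group}, or simply compact, if $B$ is spanned by the coefficients of finite dimensional unitary comodules. It is of \emph{Kac type} if in addition $S_B^2=\iota$. Equivalently, the transposes of unitary corepresentation matrices of $B$ are unitary.

We will use two constructions, both of which preserve compactness and Kac type. First, a braided Hopf $*$-algebra graded by a subgroup of $\Gamma$ can be regarded as graded by $\Gamma$. The old bosonization is then a Hopf $*$-subalgebra of the new one. Second, the amalgamated free product $B_1*_{\C[T]}B_2$ of two $\beta$-pairs is a $\beta$-pair, cf.~\cite{Wang}. It contains $B_1$ and $B_2$, since it retracts onto each of them.

\subsection{Twisting and transmutation}
The convolution algebra $B^*$ has the involution $f^*(x)=\overline{f(S(x)^*)}$. A \emph{unitary $2$-cocycle} is a unitary element $J\in(B\otimes B)^*$ such that
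\[
J(x_{(1)},y_{(1)})J(x_{(2)}y_{(2)},z)=J(y_{(1)},z_{(1)})J(x,y_{(2)}z_{(2)}).
\]
The twist ${}_JB_{J^{-1}}$ is the coalgebra $B$ with
\begin{equation}\label{eq:twist}
x\star y=J(x_{(1)},y_{(1)})x_{(2)}y_{(2)}J^{-1}(x_{(3)},y_{(3)}),\qquad
x^{*_J}=u^{-1}(S(x_{(1)})^*)x_{(2)}^*u(S(x_{(3)})^*),
\end{equation}
where $u(x)=J(x_{(1)},S(x_{(2)}))$, see~\cite[Section~1.2]{HN}. Twisting does not change the map $x\mapsto S(x)^*$, so it preserves the involution on $B^*$ and compactness. Twists can be composed and inverted. The identity functor, with the tensor structure given by the action of $J$, is a monoidal equivalence between the categories of finite dimensional comodules. We denote such a category by $\mathcal M^B_f$.

Suppose that $\Gamma$ is a subgroup of the dual $\tilde\Gamma$ of a compact abelian group $\tilde T$, so that $T=\tilde T/T_0$, and that $\tilde\beta$ is a bicharacter on $\tilde\Gamma$ extending $\beta$. Let $H\to\C[\tilde T]$ be a map of Hopf $*$-algebras such that $H_{b,c}=0$ unless $b^{-1}c\in\Gamma$. By~\cite[Section~2.1]{HN}, the coalgebra $H$ with the operations
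\begin{equation}\label{eq:transmutation}
|x|=b^{-1}c,\qquad x\cdot y=\tilde\beta(b^{-1}c,b')^{-1}xy,\qquad x^{*_{\tilde\beta}}=\tilde\beta(b^{-1}c,b)^{-1}x^*
\end{equation}
for $x\in H_{b,c}$, $y\in H_{b',c'}$ is an object $H_{\tilde\beta}$ of $\hopf(\C[T],\beta)$. We say that $A$ \emph{is a transmutation} if it is isomorphic to some $H_{\tilde\beta}$.

\subsection{The center}\label{ss:center}
A \emph{central character} of $B$ is a unital $*$-homomorphism $\kappa\colon B\to\C$ such that
\[
\kappa\triangleright x:=x_{(1)}\kappa(x_{(2)})=\kappa(x_{(1)})x_{(2)}\qquad(x\in B).
\]
Central characters form an abelian group $Z(B)$ under convolution. They restrict to central characters of Hopf $*$-subalgebras.

If $B$ is compact, let $\Lambda(B)$ be the abelian group generated by the classes $[V]$ of irreducible comodules, with the relations $[X]=[V][W]$ for $X\subset V\otimes W$. This is the abelianized chain group, or universal grading group, see~\cite{Mu,GN}. A central character acts on each irreducible comodule by a scalar, and this identifies $Z(B)$ with $\operatorname{Hom}(\Lambda(B),\T)$.

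\bigskip

\section{Untwisting over abelian groups}\label{s2}

\subsection{A criterion}
For $a\in\Gamma$, let $\C_a$ be the one-dimensional comodule defined by $a$.

\begin{definition}
We call $A\in\hopf(\C[T],\beta)$ \emph{untwistable} if there are a semidirect product $\C[T]\ltimes H$, a unitary $2$-cocycle $J$ on it, and a Hopf $*$-algebra isomorphism
\[
{}_J(\C[T]\ltimes H)_{J^{-1}}\cong\C[T]\#A
\]
that is the identity on $\Gamma$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For any $A\in\hopf(\C[T],\beta)$ with bosonization $B$, the following are equivalent:
\begin{itemize}
\item[1)] $A$ is untwistable;
\item[2)] there is a homomorphism $\Gamma\to Z(B)$, $a\mapsto\kappa_a$, such that $\kappa_a(a)=q(a)$ for all $a\in\Gamma$.
\end{itemize}
If $A$ is compact, they are also equivalent to
\begin{itemize}
\item[3)] for some $H$ there is a $\C$-linear monoidal equivalence $\Phi\colon\mathcal M_f^{\C[T]\ltimes H}\to\mathcal M_f^B$ with $\Phi(\C_a)\cong\C_a$ for all $a\in\Gamma$.
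\end{itemize}
\end{theorem}

\begin{proof}
2) $\Rightarrow$ 1): Write $\pi(x)=\sum_a\eps_a(x)a$. The functionals $\eps_a$ are mutually orthogonal self-adjoint idempotents in $B^*$ with sum $\eps$, and $\eps_c(xy)=\sum_{ab=c}\eps_a(x)\eps_b(y)$. Hence
\begin{equation}\label{eq:J}
J(x,y)=\sum_a\eps_a(x)\kappa_a(y)
\end{equation}
is unitary. The two sides of the cocycle identity are
\[
\sum_{a,b}\eps_a(x)\,(\kappa_a*\eps_b)(y)\,\kappa_{ab}(z)\quad\text{and}\quad
\sum_{a,b}\eps_a(x)\,(\eps_b*\kappa_a)(y)\,\kappa_{ab}(z),
\]
and they agree because $\kappa_a$ is central. The product in $B'={}_JB_{J^{-1}}$ is
\begin{equation}\label{eq:star}
x\star y=x\,(\kappa_{bc^{-1}}\triangleright y)\qquad(x\in B_{b,c}).
\end{equation}
As $\pi(B_{b,c})=0$ for $b\ne c$, the inclusion of $\C[T]$ and the map $\pi$ remain bialgebra maps. They commute with $x\mapsto S(x)^*$, so they are Hopf $*$-algebra maps. For $a\in\Gamma$ and $x\in B_{b,c}$, formulas~\eqref{eq:pair} and~\eqref{eq:star} give $a\star x=ax$ and
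\begin{equation}\label{eq:alpha}
x\star a=\alpha(b^{-1}c,a)\,a\star x,\qquad\text{where}\quad\alpha(g,a)=\beta(g,a)\kappa_g(a)^{-1}.
\end{equation}
So $B'$ is an $\alpha$-pair, and $\alpha(a,a)=1$ for all $a$.

There is a normalized cocycle $\psi\in Z^2(\Gamma;\T)$ with $\psi(g,a)\psi(a,g)^{-1}=\alpha(g,a)$. Indeed, for a finite product of cyclic groups one takes the upper triangular part of $\alpha$, and the general case follows by compactness of $\T^{\Gamma\times\Gamma}$. Twisting $B'$ by $\psi\circ(\pi\otimes\pi)$ multiplies the product of $x\in B_{b,c}$ and $y\in B_{b',c'}$ by $\psi(b,b')\psi(c,c')^{-1}$. This again preserves $\C[T]$ and $\pi$, and it multiplies the factor in~\eqref{eq:alpha} by $\alpha(b,a)\alpha(c,a)^{-1}$. Thus $\Gamma$ becomes central and we get a semidirect product. Inverting the two twists gives 1).

\smallskip

Clearly 1) implies the existence of $\Phi$ as in 3), whether or not $A$ is compact. Suppose now that such a $\Phi$ is given. For $M\in\mathcal M^B_f$ define
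\[
e_{M,a}\colon M\otimes\C_a\to\C_a\otimes M,\qquad m\otimes1\mapsto\beta(b,a)\,1\otimes m\quad\text{for $m$ of weight $b$}.
\]
This is a comodule map by~\eqref{eq:pair}. It is natural in $M$, and
\begin{equation}\label{eq:half}
e_{M\otimes N,a}=(e_{M,a}\otimes\iota)(\iota\otimes e_{N,a}),\qquad e_{M,ab}=(\iota\otimes e_{M,b})(e_{M,a}\otimes\iota).
\end{equation}
For $\C[T]\ltimes H$ the ordinary flips have the same properties. Transporting them by $\Phi$, we get a second natural family $f_{M,a}\colon M\otimes\C_a\to\C_a\otimes M$ satisfying~\eqref{eq:half}. Here the isomorphisms $\Phi(\C_a)\cong\C_a$ are unique up to scalars, and these scalars cancel. We have $e_{\C_a,a}=q(a)\iota$ and $f_{\C_a,a}=\iota$.

Write $e_{M,a}=f_{M,a}(k_{M,a}\otimes\iota)$. Then $k_{\cdot,a}$ is a natural automorphism of the identity functor, so it is the action of a central element $\kappa_a\in B^*$. By~\eqref{eq:half} and naturality,
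\[
k_{M\otimes N,a}=k_{M,a}\otimes k_{N,a},\qquad k_{M,ab}=k_{M,a}k_{M,b}.
\]
Therefore $\kappa_a$ is multiplicative, $\kappa_{ab}=\kappa_a*\kappa_b$ and $\kappa_a(a)=q(a)$. Only the involution remains to be dealt with.

3) $\Rightarrow$ 2): If $B$ is compact, then $\kappa_a$ defines a homomorphism $\Lambda(B)\to\C^\times$. Replacing it by its phase we obtain 2).

1) $\Rightarrow$ 2): If $\Phi$ is defined by a unitary cocycle $J$, then
\[
\kappa_a=J(\cdot,a)*J(a,\cdot)^{-1}*\sum_b\beta(b,a)\eps_b
\]
is a product of unitaries in $B^*$. Hence $\overline{\kappa_a(S(x)^*)}=\kappa_a^{-1}(x)=\kappa_a(S(x))$, so $\kappa_a$ is a $*$-homomorphism.
\end{proof}

\begin{remark}\label{rem:HN}
Let $A=H_{\tilde\beta}$ be a transmutation. For $l\in\tilde\Gamma$ put
\[
B^l=\bigoplus_{ab^{-1}=l}\ \bigoplus_c\ aH_{b,c}\subset B.
\]
These are subcoalgebras that form a $*$-algebra grading of $B$, and $a\in B^a$. So $\kappa_a|_{B^l}=\tilde\beta(a,l)\eps$ satisfies condition 2). This is the situation of~\cite[Theorem~2.5]{HN}.\ee
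\end{remark}

\subsection{Mean weights}
We write $\Gamma_\Q=\Gamma\otimes_\Z\Q$ multiplicatively and denote by $\bar a$ the image of $a\in\Gamma$. If a comodule $V$ has weights $b_1,\dots,b_m$, counted with multiplicities, its \emph{mean weight} is
\[
w(V)=(\bar b_1\cdots\bar b_m)^{1/m}\in\Gamma_\Q.
\]

\begin{lemma}\label{lem:mean}
Let $B$ be a compact quantum group of Kac type with a Hopf $*$-algebra map $B\to\C[T]$. If $V$, $W$ and $X\subset V\otimes W$ are irreducible, then $w(X)=w(V)w(W)$. Thus $w$ defines a homomorphism $\Lambda(B)\to\Gamma_\Q$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be unitary corepresentation matrices of $V$ and $W$, and let $P$ be the orthogonal projection onto $X$. Then
\[
U_{13}U'_{23}P_{12}U'^*_{23}U_{13}^*=P_{12}=U'^*_{23}U_{13}^*P_{12}U_{13}U'_{23}.
\]
The Kac assumption gives $\sum_ku'_{ki}u'^*_{kj}=\delta_{ij}=\sum_ku^*_{ik}u_{jk}$. Taking the trace over $W$ in the first equality and over $V$ in the second, we see that $(\iota\otimes\Tr)(P)$ commutes with $U$ and $(\Tr\otimes\iota)(P)$ commutes with $U'$. By irreducibility,
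\[
(\iota\otimes\Tr)(P)=\frac{\dim X}{\dim V}\,1,\qquad(\Tr\otimes\iota)(P)=\frac{\dim X}{\dim W}\,1.
\]

Fix a homomorphism $\ell\colon\Gamma_\Q\to\Q$. On any comodule $M$, let $L_M$ multiply vectors of weight $b$ by $\ell(\bar b)$. Then $L_{V\otimes W}=L_V\otimes1+1\otimes L_W$, and this operator restricts to $L_X$. Hence
\[
\ell(w(X))=\frac{\Tr(PL_{V\otimes W})}{\dim X}=\frac{\Tr L_V}{\dim V}+\frac{\Tr L_W}{\dim W}=\ell(w(V))+\ell(w(W)).
\]
The homomorphisms $\ell$ separate the points of $\Gamma_\Q$, so we are done.
\end{proof}

\begin{proposition}\label{prop:Kac}
Assume that $q(at)=q(a)$ for all $a\in\Gamma$ and all torsion elements $t\in\Gamma$. Then every braided compact quantum group of Kac type over $(T,\beta)$ is untwistable.
\end{proposition}

\begin{proof}
We claim that there is a bicharacter $\gamma$ on $\Gamma_\Q$ with $\gamma(\bar a,\bar a)=q(a)$ for all $a\in\Gamma$. The group of bicharacters is compact, so it suffices to achieve this for $a$ in a finite set $F$. The image of $F$ generates a free abelian group $L$. Choose $e_i\in\Gamma$ such that the $\bar e_i$ form a basis of $L$, and put $\gamma(\bar e_i,\bar e_j)=\beta(e_i,e_j)$. Each $a\in F$ has the form $t\prod_ie_i^{n_i}$ with $t$ torsion, so $\gamma(\bar a,\bar a)=q(\prod_ie_i^{n_i})=q(a)$. Since $L\otimes L$ embeds into $\Gamma_\Q\otimes\Gamma_\Q$ and $\T$ is divisible, $\gamma$ extends to $\Gamma_\Q$. This proves the claim.

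By Lemma~\ref{lem:mean} there are central characters $\kappa_a$ acting on each irreducible $V$ by $\gamma(\bar a,w(V))$. As $w(\C_a)=\bar a$, they satisfy condition 2) of Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Recognizing transmutations}
For connected $T$, that is, for torsion-free $\Gamma$, we can say more.

\begin{theorem}\label{thm:transmutation}
Let $T$ be connected and let $A$ be a braided compact quantum group over $(T,\beta)$ with bosonization $B$. Then $A$ is a transmutation if and only if the homomorphism $\Gamma\to\Lambda(B)$, $a\mapsto[\C_a]$, is injective. This holds whenever
\begin{itemize}
\item[(i)] $A$ is of Kac type, or
\item[(ii)] $B$ has the fusion rules of a compact Lie group.
\end{itemize}
In $A\cong H_{\tilde\beta}$ one can take $H$ to be a compact quantum group. If $A$ is finitely generated, one can in addition take $\tilde T\to T$ to be a finite cover.
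\end{theorem}

\begin{proof}
If $A$ is a transmutation, the grading in Remark~\ref{rem:HN} defines a homomorphism $\Lambda(B)\to\tilde\Gamma$ with $[\C_a]\mapsto a$. This gives injectivity.

Conversely, assume that $\Gamma\subset\Lambda(B)$. As $\Gamma_\Q$ is divisible, the inclusion $\Gamma\subset\Gamma_\Q$ extends to a homomorphism $d\colon\Lambda(B)\to\Gamma_\Q$. Let $\tilde\Gamma$ be its image. If $A$ is finitely generated, then $\tilde\Gamma/\Gamma$ is a finitely generated torsion group, so it is finite. Since $\Gamma\otimes\Gamma$ embeds into $\tilde\Gamma\otimes\tilde\Gamma$, we can extend $\beta$ to a bicharacter $\tilde\beta$ on $\tilde\Gamma$.

Let $B^l$ be the span of the coefficients of the irreducibles $V$ with $d([V])=l$. These subcoalgebras form a $*$-algebra grading of $B$, and $a\in B^a$. For $b,c\in\tilde\Gamma$ put
\[
A_{b,c}=A_{b^{-1}c}\cap B^{b^{-1}},
\]
which is understood to be zero if $b^{-1}c\notin\Gamma$. This is a $*$-algebra bi-grading of $A$, and $\eps(A_{b,c})=0$ for $b\neq c$. For $x\in A_{b,c}$, both legs of $\Delta_B(x)=x_{(1)}\otimes|x_{(1)}|x_{(2)}$ lie in $B^{b^{-1}}$. It follows that
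\begin{equation}\label{eq:bigrading}
\Delta_A(A_{b,c})\subset\bigoplus_eA_{b,e}\otimes A_{e,c}.
\end{equation}

Now twist $B$ by the cocycle~\eqref{eq:J} with $\kappa_a|_{B^l}=\tilde\beta(a,l)\eps$. Then $\alpha=1$ in~\eqref{eq:alpha}, so the twist is a semidirect product $\C[T]\ltimes H$. Being a quotient of it, $H$ is compact. Since $a\star x=ax$, we have $H=A$ as a graded coalgebra. On $B^l$ the functional $u$ in~\eqref{eq:twist} equals $\sum_a\tilde\beta(a,l)^{-1}\eps_a$. So~\eqref{eq:star} and~\eqref{eq:twist} give
\[
x\star y=\tilde\beta(b^{-1}c,b')\,xy,\qquad x^{*_J}=\tilde\beta(b^{-1}c,b)\,x^*\qquad(x\in A_{b,c},\ y\in A_{b',c'}).
\]
By~\eqref{eq:bigrading}, the map $A_{b,c}\ni x\mapsto\eps(x)b$ is a Hopf $*$-algebra map $H\to\C\tilde\Gamma$ for which $H_{b,c}=A_{b,c}$. Comparing with~\eqref{eq:transmutation}, we get $H_{\tilde\beta}=A$.

In case (i) injectivity follows from Lemma~\ref{lem:mean}, as $w(\C_a)=\bar a$. In case (ii), let $G$ be the Lie group, so that $\Lambda(B)\cong\Lambda(\C[G])$. An element $a\ne1$ corresponds to a character $\varphi$ of $G$ of infinite order. The restriction of $\varphi$ to a maximal torus of $G$ then has infinite order as well. Lemma~\ref{lem:mean}, applied to $G$ and this torus, shows that $[\varphi]\ne1$.
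\end{proof}

\bigskip

\section{Examples: obstructions to untwisting}\label{s3}

Our examples are $\beta$-pairs given by generators and relations, and we use the following standard fact. If $U$ and $U'$ are corepresentation matrices of a compact quantum group and $R$ is a scalar matrix, then the entries of $RU-U'R$ generate a Hopf $*$-ideal, and the quotient is a compact quantum group. We call $RU=U'R$ an \emph{intertwiner relation}. We always start from a free product of group algebras and free unitary quantum groups. The resulting braided quantum groups are then matrix ones in the sense of~\cite[Section~2.3]{HN}.

\subsection{Monomial corepresentations}
In this subsection $\Gamma$ is cyclic with generator $z$, and $\zeta=q(z)$. Fix $n\ge2$, put $\omega=e^{2\pi i/n}$, and choose elements $c_i\in\Gamma$, $i\in\Z/n\Z$, such that $i\mapsto c_i$ has no nonzero period. Put $\eta_{ij}=\beta(c_i^{-1}c_j,z)$.

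Let $B(n,c)$ be the universal $*$-algebra generated by $\C[T]$, a unitary $\chi$ with $\chi^n=1$, and the entries of a unitary matrix $V=(v_{ij})_{i,j\in\Z/n\Z}$, subject to
\begin{equation}\label{eq:monomial}
\chi z=z\chi,\qquad\chi v_{ij}=v_{ij}\chi=\omega^{i-j}v_{ij},\qquad v_{ij}z=\eta_{ij}\,zv_{ij}.
\end{equation}
Let $p_\sigma$ be the spectral projection of $\chi$ corresponding to $\omega^\sigma$. Given~\eqref{eq:monomial}, unitarity of $V$ means that each $v_{ij}$ is a unitary in the corner defined by $p_{i-j}$. In particular $\bar V=(v_{ij}^*)_{i,j}$ is unitary.

Declare $\chi$ to be group-like and $V$ to be a corepresentation matrix. Then~\eqref{eq:monomial} consists of intertwiner relations with diagonal $R$, so $B(n,c)$ is a compact quantum group of Kac type. It is a $\beta$-pair with
\[
\pi(z)=z,\qquad\pi(\chi)=1,\qquad\pi(v_{ij})=\delta_{ij}c_i.
\]

\begin{lemma}\label{lem:scalar}
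Let $B(n,c)\to B$ be a map of $\beta$-pairs under which no $p_\sigma$ vanishes. Then every $\kappa\in Z(B)$ satisfies $\kappa(\chi)=1$ and $\kappa(V)=k1$ for some $k\in\T$.
\end{lemma}

\begin{proof}
We have $\kappa(\chi)=\omega^\sigma$ for some $\sigma$, and then $\kappa(v_{ij})\ne0$ exactly when $i-j=\sigma$. Centrality gives $\kappa(V)V=V\kappa(V)$. Applying $\pi$ we get $c_{j+\sigma}=c_j$ for all $j$, so $\sigma=0$. Now $\kappa(v_{ii})v_{ij}=v_{ij}\kappa(v_{jj})$, and $v_{ij}\ne0$ since $v_{ij}v_{ij}^*=p_{i-j}$.
\end{proof}

To check the hypothesis of the lemma we construct representations on $\HH=\bigoplus_\sigma\HH_\sigma$, where $\HH_\sigma=p_\sigma\HH\ne0$.

\begin{example}\label{ex:torsion}
Suppose that $z$ has order $n$, so $\zeta^n=1$. Take $c_i=z^i$ and impose the relations
\[
v_{i+1,j+1}=zv_{ij}.
\]
They say that the cyclic shift intertwines $V$ and $zV$, and they are respected by $\pi$. We get a $\beta$-pair $B_1$ of Kac type. On $\HH_\sigma=\ell^2(\Z/n\Z)$ put
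\[
z\delta_m=\delta_{m+1},\qquad g\delta_m=\zeta^{-\sigma m}\delta_m,\qquad v_{j+\sigma,j}=z^jg.
\]
This defines a representation of $B_1$, so Lemma~\ref{lem:scalar} applies. It gives $k=\kappa(z)k$, that is,
\begin{equation}\label{eq:B1}
\kappa(z)=1\quad\text{for all}\quad\kappa\in Z(B_1).
\end{equation}
Finite dimensional braided Hopf algebras of a similar kind were studied by Sommerh\"auser~\cite{Som}.\ee
\end{example}

\begin{example}\label{ex:root}
Suppose that $z$ has infinite order. Take $c_0=z$ and $c_i=1$ for $i\ne0$. Choose $\xi$ with $\xi^n=\zeta$, and define an $n$-periodic sequence by $\theta_0=1$, $\theta_{i+1}=\xi^{-1}\beta(c_i,z)\theta_i$. Impose the relations
\begin{equation}\label{eq:product}
\theta_j\,v_{ij}v_{i+1,j+1}\cdots v_{i+n-1,j+n-1}=\theta_i\,zp_{i-j}.
\end{equation}
In the presence of~\eqref{eq:monomial}, they say that the vector $\sum_j\theta_je_j\otimes e_{j+1}\otimes\dots\otimes e_{j+n-1}$ intertwines $z$ and $V^{\otimes n}$. They are respected by $\pi$, so we get a $\beta$-pair $B_2$ of Kac type.

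On $\HH_\sigma=\ell^2(\Z^n)$, take the twisted regular representation generated by unitaries $g_0,\dots,g_{n-2},z$ such that the $g_j$ commute with each other and
\begin{equation}\label{eq:gz}
g_jz=\eta_{j+\sigma,j}\,zg_j.
\end{equation}
Define $g_{n-1}$ by $g_0\cdots g_{n-1}=\theta_\sigma z$. As $\prod_j\eta_{j+\sigma,j}=1$, relation~\eqref{eq:gz} holds for $j=n-1$ too. Conjugating successively by $g_0,g_1,\dots$ and using
\[
g_j^*zg_j=\beta(c_{j+\sigma}c_j^{-1},z)\,z=\frac{\theta_{j+\sigma+1}\theta_j}{\theta_{j+\sigma}\theta_{j+1}}\,z,
\]
we obtain $\theta_jg_j\cdots g_{j+n-1}=\theta_{j+\sigma}z$ for all $j\in\Z/n\Z$. So $v_{j+\sigma,j}=g_j$ defines a representation of $B_2$. By Lemma~\ref{lem:scalar} and~\eqref{eq:product}, every $\kappa\in Z(B_2)$ satisfies
\begin{equation}\label{eq:B2}
\kappa(V)=k1,\qquad\kappa(z)=k^n
\end{equation}
for some $k\in\T$.\ee
\end{example}

\subsection{A non-Kac example over the circle}
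We keep the setting of Example~\ref{ex:root}, with $n=3$, and enlarge $B_2$ so as to force $\kappa(z)=k^2$ as well. The idea is to adjoin a corepresentation linking $V$, with weights $(z,1,1)$, to the corepresentation
\[
V'=(v'_{ij})_{i,j}=(zv_{ij}^*)_{i,j},
\]
with weights $(1,z,z)$. The multiplicities of the weights do not match, and this is compensated by a nontrivial modular structure.

Consider the directed graph on $\Z/3\Z$ with the set $E$ of four edges
\[
i^+\colon0\to i,\qquad i^-\colon i\to0\qquad(i=1,2).
\]
Write $s(e)$ and $r(e)$ for the source and the range of an edge, and put $\lambda_{i^+}=1$, $\lambda_{i^-}=\sqrt2$. Note that
\begin{equation}\label{eq:edge}
c_{s(e)}c_{r(e)}=z\qquad(e\in E).
\end{equation}
Let $B_3$ be obtained from $B_2$ by adjoining elements $y_{ef}$, $e,f\in E$, such that the matrices
\[
Y=(y_{ef})_{e,f}\quad\text{and}\quad\tilde Y=(\lambda_e\lambda_f^{-1}y_{ef}^*)_{e,f}
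\]
are unitary and
\begin{gather}
\chi y_{ef}=\omega^{s(e)-s(f)}y_{ef},\qquad y_{ef}\chi=\omega^{r(e)-r(f)}y_{ef},\qquad y_{ef}z=zy_{ef},\label{eq:Y1}\\
v_{s(e)s(f)}\,y_{ef}=y_{ef}\,v'_{r(e)r(f)}.\label{eq:Y2}
\end{gather}

We take $Y$ to be a corepresentation matrix. Then~\eqref{eq:Y1} are intertwiner relations, and they imply $y_{ef}=p_{s(e)-s(f)}y_{ef}p_{r(e)-r(f)}$. The map $e_j\otimes e_f\mapsto\delta_{j,s(f)}\,e_f\otimes e_{r(f)}$ intertwines $V\otimes Y$ and $Y\otimes V'$ if and only if
\[
\delta_{i,r(e)}\,v_{s(e)j}\,y_{ef}=\delta_{j,s(f)}\,y_{ef}\,v'_{i\,r(f)}\quad\text{for all }i,j,e,f.
\]
Both sides vanish unless $i=r(e)$ and $j=s(f)$, so this is equivalent to~\eqref{eq:Y2}. Hence $B_3$ is a compact quantum group. By~\eqref{eq:edge} we can extend $\pi$ by $\pi(y_{ef})=\delta_{ef}$, and $B_3$ becomes a $\beta$-pair.

\begin{lemma}\label{lem:rep}
The representation of $B_2$ in Example~\ref{ex:root} extends to $B_3$.
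\end{lemma}

\begin{proof}
Call a pair of unitaries $(Z,G)$ \emph{$\eta$-regular} if $GZ=\eta ZG$ and there is an orthonormal basis of the form $\{Z^kG^l\xi_m:k,l\in\Z,\ m\in\mathbb N\}$. All $\eta$-regular pairs are unitarily equivalent, and the direct sum of two of them is again $\eta$-regular. Fix one such pair on a Hilbert space $\mathcal L_\eta$.

Up to phases, $z$ and $g_j$ act on $\HH_\sigma=\ell^2(\Z^3)$ as translations by two linearly independent vectors. These generate a subgroup of infinite index. It follows that on $\HH_{i-j}$ the pair $(z,v_{ij})$ is $\eta_{ij}$-regular and the pair $(z,v'_{ij})$ is $\bar\eta_{ij}$-regular. Put $D_{00}=\C^2$, and $D_{ij}=\C$ for $(i,j)\ne(0,0)$. We can then choose unitaries
\[
\Phi_{ij}\colon\HH_{i-j}\to\mathcal L_{\eta_{ij}}\otimes D_{ij},\qquad
\Psi_{ij}\colon\HH_{i-j}\to\mathcal L_{\bar\eta_{ij}}\otimes D_{ij}
\]
carrying $(z,v_{ij})$ and $(z,v'_{ij})$, respectively, to $(Z\otimes1,G\otimes1)$.

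Let $\delta_0,\delta_1$ be the standard basis of $\C^2$, indexed modulo $2$ and viewed as maps $\C\to\C^2$. Define $m_{ef}\colon D_{r(e)r(f)}\to D_{s(e)s(f)}$ by
\[
m_{i^+j^+}=\delta_{i+j},\qquad m_{i^-j^-}=\delta_{i+j}^*,\qquad m_{i^+j^-}=(-1)^{ij},\qquad m_{i^-j^+}=\frac{(-1)^{ij}}{\sqrt2}\qquad(i,j\in\{1,2\}).
\]
By~\eqref{eq:edge} we have $\eta_{s(e)s(f)}=\bar\eta_{r(e)r(f)}$. So we can put
\[
y_{ef}=\Phi_{s(e)s(f)}^*(1\otimes m_{ef})\Psi_{r(e)r(f)}\colon\HH_{r(e)-r(f)}\to\HH_{s(e)-s(f)},
\]
extended by zero to the other summands of $\HH$. Relations~\eqref{eq:Y1} and~\eqref{eq:Y2} hold by construction.

The operator $Y$ on $\C^E\otimes\HH$ is the direct sum over $k,l\in\Z/3\Z$ of the blocks
\[
(y_{ef})_{r(e)=k,\,s(f)=l}\colon\bigoplus_{s(f)=l}\HH_{k-r(f)}\to\bigoplus_{r(e)=k}\HH_{s(e)-l}.
\]
Within a block $\eta_{s(e)s(f)}$ is constant. Hence the block is unitary if the matrix $(m_{ef})_{r(e)=k,\,s(f)=l}$ is. In the same way, $\tilde Y$ is unitary if all the matrices $(\lambda_e\lambda_f^{-1}m_{ef}^*)_{s(e)=k,\,r(f)=l}$ are. With $i,j$ running through $\{1,2\}$, these matrices are
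\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & k=l=0 & k=0,\ l\ne0 & k\ne0,\ l=0 & k,l\ne0\\\hline
Y & 2^{-1/2}((-1)^{ij})_{i,j} & \text{column }(\delta_{i+l}^*)_i & \text{row }(\delta_{k+j})_j & (-1)^{kl}\\
\tilde Y & 2^{-1/2}((-1)^{ij})_{i,j} & \text{column }(\delta_{i+l}^*)_i & \text{row }(\delta_{k+j})_j & (-1)^{kl}
\end{array}
\]
and all of them are unitary.
\end{proof}

The mixed coefficients $m_{i^\pm j^\mp}$ are those of the spin model of the $2\times2$ Hadamard matrix, cf.~\cite{Jones}.

\begin{proposition}\label{prop:circle}
For every $\zeta\in\T$, all central characters of $B_3$ satisfy $\kappa(z)=1$. Consequently, the corresponding braided compact matrix quantum group over $\T$ is not a transmutation, and for $\zeta\ne1$ it is not untwistable.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rep} and~\ref{lem:scalar} we have $\kappa(V)=k1$ and $\kappa(\chi)=1$, and~\eqref{eq:product} gives $\kappa(z)=k^3$. The matrix $\kappa(Y)$ is unitary, and it is diagonal by~\eqref{eq:Y1}. Applying $\kappa$ to~\eqref{eq:Y2} with $e=f$, we get $k=\kappa(z)\bar k$. So $k^2=k^3$, whence $k=1$ and $\kappa(z)=1$. This means that $[\C_z]=1$ in $\Lambda(B_3)$. It remains to apply Theorems~\ref{thm:transmutation} and~\ref{thm:criterion}.
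\end{proof}

\begin{remark}
The case $\zeta=1$ is of independent interest. Here $B_3=\C[\T]\ltimes H$ for an ordinary compact matrix quantum group $H$. The action of $\T$ on $H$ is not given by conjugation with a homomorphism from any cover of $\T$ into $H$. By the proof of Theorem~\ref{thm:transmutation}, with $\tilde\beta=1$, this cannot happen in the Kac case. There is no conflict with the quantum Iwasawa theorem of Chirvasitu and Patri~\cite{CP}, which uses a weaker notion of inner automorphism.\ee
\end{remark}

\subsection{The exact range}
We return to an arbitrary compact abelian group $T$.

\begin{theorem}\label{thm:range}
Let $\beta$ be a bicharacter on $\Gamma=\hat T$ and $q(a)=\beta(a,a)$.
\begin{itemize}
\item[(a)] All braided compact quantum groups of Kac type over $(T,\beta)$ are untwistable if and only if $q(at)=q(a)$ for all $a\in\Gamma$ and all torsion elements $t\in\Gamma$.
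\item[(b)] All braided compact quantum groups over $(T,\beta)$ are untwistable if and only if $q=1$. In this case every object of $\hopf(\C[T],\beta)$ is untwistable.
\end{itemize}
When either condition fails, there is a counterexample that is a braided compact matrix quantum group. If $T$ is a Lie group, it can be chosen so that its bosonization is not monoidally equivalent to any semidirect product $\C[T]\ltimes H$.
\end{theorem}

\begin{proof}
Sufficiency in (a) is Proposition~\ref{prop:Kac}. In (b) it follows from Theorem~\ref{thm:criterion} with $\kappa_a=\eps$. For necessity, we regard the above examples, constructed for cyclic subgroups of $\Gamma$, as $\beta$-pairs over $\Gamma$, see Section~\ref{ss:bos}. We show that they violate condition 2) of Theorem~\ref{thm:criterion}.

Suppose that $q(t)\ne1$ for some torsion element $t$. Take $B_1$ with $z=t$. It is of Kac type, and by~\eqref{eq:B1} no central character satisfies $\kappa(t)=q(t)$.

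Suppose that $q$ is trivial on torsion elements, but $q(at)\ne q(a)$ for some $a$ and some $t$ of finite order $n$. Then $n\ge2$ and $a$ has infinite order. Let $B$ be the free product over $\C[T]$ of $B_1$, with $z=t$, and $B_2$, with $z=a$ and the same $n$. It is of Kac type. Assume that there is a homomorphism $\kappa\colon\Gamma\to Z(B)$ as in 2). By~\eqref{eq:B1} we have $\kappa_a(t)=\kappa_t(t)=1$. Since $\kappa_t^n=\eps$, the scalar $k$ attached to $\kappa_t$ in~\eqref{eq:B2} satisfies $k^n=1$, so $\kappa_t(a)=1$. Therefore
\[
q(at)=\kappa_a(a)\kappa_a(t)\kappa_t(a)\kappa_t(t)=q(a),
\]
a contradiction. This proves (a).

For (b), it remains to consider the case when $q(a)\ne1$ for some $a$ of infinite order. Then $B_3$, with $z=a$, is a counterexample by Proposition~\ref{prop:circle}.

\smallskip

Finally, let $T$ be a Lie group, so that $\Gamma$ is finitely generated, and let $B=\C[T]\#A$ be any of these counterexamples. Let $F_2$ be the free group on $u_1,u_2$, and put
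\[
B'=B*_{\C[T]}(\C[T]\otimes\C F_2)=\C[T]\#(A*\C F_2).
\]
This $\beta$-pair still violates condition 2), and it is of Kac type if $B$ is. Conjugation by $u_i$ permutes the basis of reduced words in $A*\C F_2$, and only the powers of $u_i$ have finite orbits. So an element of $B'$ commuting with $u_1$ and $u_2$ lies in $\C[T]$. In particular, the center of the group $\mathcal G$ of group-like elements of $B'$ is contained in $\Gamma$.

A monoidal equivalence $\mathcal M_f^{\C[T]\ltimes H}\to\mathcal M_f^{B'}$ induces an isomorphism $\varphi$ from the group of group-like elements of $\C[T]\ltimes H$ onto $\mathcal G$. In the former group $\Gamma$ is a central retract. Hence $\varphi(\Gamma)$ is contained in $\Gamma$ and is a direct summand of it. Since $\Gamma$ is finitely generated and $\varphi(\Gamma)\cong\Gamma$, we get $\varphi(\Gamma)=\Gamma$. After regrading $H$ by this automorphism of $\Gamma$, the equivalence satisfies condition 3) of Theorem~\ref{thm:criterion}. This is a contradiction.
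\end{proof}

\begin{remark}
Theorem~\ref{thm:transmutation}(ii) covers non-Kac examples such as the braided $SU_q(2)$ groups. We do not know whether, for connected $T$, coamenability of the bosonization is already enough to make $A$ a transmutation.\ee
\end{remark}

\end{document}
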